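# Filling, pinning and finite-size scaling in nanosystems: Exact results for the Ising bi-pyramid with competing surface fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ising ferromagnet shaped as a double pyramid of height $2L$, with opposite surface fields $\pm H_s$ on its two halves, loses its magnetization at a filling transition. This transition has been described by simulations and by a Landau theory with size-dependent amplitudes. We treat it rigorously at every temperature below the bulk critical point. The magnetization $m$ is shown to jump from its bulk value $\pm m_b$ to zero at a unique surface field. Near this field the free energy is governed by $(1-|m|/m_b)^{2/3}$ rather than by a polynomial. The response to a weak bulk field of order $1/L$ does not depend on $H_s$. A Curie-Weiss amplitude appears only beyond a depinning field, where the equation of state is found exactly. In the finite-size scaling window we determine how the distribution of $m$ depends on both scaling variables. The result excludes the Landau form.

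## I. INTRODUCTION

When two phases can coexist in a small cavity, the walls decide which phase is present and where the interface lies. The shape of the cavity can then produce phase transitions with no bulk counterpart. A clean example is the Ising bi-pyramid of Milchev, Müller and Binder (MMB) [1,2], see also [3]. Its upper faces carry a field $+H_s$ and its lower faces a field $-H_s$. For weak fields the sample is uniformly magnetized. For strong fields it splits into two domains that meet in the basal plane. MMB identified the change between these states with the filling of a single pyramid, whose phenomenological theory is due to Parry, Wood and Rascón [4].

From Monte Carlo data and scaling arguments, MMB proposed the distribution
$$P_L(m)\propto\exp\left(-a_2L^2t\,m^2-a_4m^4+\tfrac83L^3Hm\right)\tag{1}$$
for the magnetization per spin. Here $t$ is the reduced distance from the transition, $H$ is the bulk field, $a_2$ and $a_4$ are constants, and $k_BT=1$ throughout. They also inferred a Curie-Weiss law $\chi\propto L/|t|$.

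On the rigorous side, surface thermodynamics has been derived from the three-dimensional Ising model for free droplets [5,6], for mixed boundary conditions [7], and for a droplet on a lattice plane carrying a field [8]. These works do not cover inclined walls with fields of both signs. To our knowledge, neither the existence of the bi-pyramid transition nor the validity of Eq. (1) has been settled.

We settle both questions for all $T<T_{cb}$, where $T_{cb}$ is the bulk critical temperature, and for all ferromagnetic surface couplings. Let $\sigma$ be the tension of a horizontal interface. Let $\Delta(H_s)$ be the difference between the wall free energies of the two phases, per unit projected area. We put
$$t=\frac{\Delta(H_s)}{\sigma}-1,\qquad \ell(m)=\left(1-\frac{|m|}{m_b}\right)^{1/3}.\tag{2}$$
A flat interface at distance $\ell L$ from the nearer tip produces the magnetization $\pm m$. The following statements are proved.

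**(A) The transition.** There is a unique $H_{sc}\in(0,\infty)$ at which $t=0$. For $H=0$ and $L\to\infty$,
$$P_L\to\tfrac12(\delta_{m_b}+\delta_{-m_b})\quad(H_s<H_{sc}),\qquad P_L\to\delta_0\quad(H_s>H_{sc}).\tag{3}$$

**(B) The free energy.** For $H=0$, $P_L(m)=\exp[-L^2I(m)+o(L^2)]$ in the sense of large deviations. As $t\to0$, uniformly in $|m|\le m_b$,
$$I(m)=o(t)+4\sigma|t|\times\begin{cases}1-\ell(m)^2,&t>0,\\ \ell(m)^2,&t<0.\end{cases}\tag{4}$$

**(C) The equation of state.** Let $H=b/L$ and $L\to\infty$. For $t<0$ the magnetization is $m_b\,\mathrm{sgn}\,b$. For $t>0$ and $|b|<\sigma t/2m_b$, the magnetization curve is independent of $H_s$. As $t\downarrow0$ at fixed $y=m_bb/\sigma t$,
$$\frac{\langle m\rangle}{m_b}\to\begin{cases}0,&|y|\le1,\\ \mathrm{sgn}(y)\,(1-|y|^{-3}),&|y|>1.\end{cases}\tag{5}$$
An exact version at finite $t$ is Eq. (24).

**(D) Finite-size scaling.** Let $H_L\to H_{sc}$, and pass to a subsequence along which $P_L$ at $H_s=H_L$, $H=0$ converges to a law $\rho$. If $\Delta$ has a derivative $\Delta'$ at $H_{sc}$, then at $H_s=H_L+s/L^2$ and $H=h/L^3$,
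$$P_L(dm)\to\text{const}\times\rho(dm)\exp\left[4\Delta's\,\ell(m)^2+\tfrac83hm\right].\tag{6}$$
Whether or not the derivative exists, Eq. (1) cannot hold in this window.

Section II derives the surface free energy of the bi-pyramid from its Hamiltonian. Section III obtains statements (A)–(D) from it. Section IV summarizes the findings and states what remains open.

## II. THEORETICAL BACKGROUND

Subsection A defines the model and lists the known results that we use. Subsection B derives the free energy of an arbitrary arrangement of domains. Subsection C shows that tilting an interface always costs free energy. The symbols $C$ and $c$ denote positive constants independent of $L$.

### A. Bulk phases, interfaces and walls

The sites $i=(x,z)\in\mathbb Z^2\times\mathbb Z$ satisfy $|x|+|z|\le L$, where $|x|=\max(|x_1|,|x_2|)$. Those with equality form the surface, which is called upper for $z>0$ and lower for $z<0$. As in [1],
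$$\mathcal H=-J\sum_{\langle ij\rangle}^{\rm bulk}S_iS_j-J_s\sum_{\langle ij\rangle}^{\rm surface}S_iS_j-H_s\sum_{\rm upper}S_i+H_s\sum_{\rm lower}S_i-H\sum_iS_i ,\tag{7}$$
where $J_s\ge0$ couples neighboring surface spins and $H_s\ge0$. Rescaling by $1/L$ gives a body $\Omega$ of volume $8/3$ and basal area 4. Wall areas are always measured in projection onto the basal plane.

The *profile* is the spin configuration viewed as a piecewise constant function on $\Omega$. We use the weak topology, in which functions bounded by one form a compact space. For $E\subset\Omega$, the profile $u_E$ equals $-m_b$ on $E$ and $+m_b$ elsewhere.

We use the Fortuin-Kasteleyn (FK) representation [9]. Clusters of open edges receive independent random signs, and a surface field is represented by edges to a ghost site of fixed sign. The free and wired FK measures are $\phi^0$ and $\phi^1$. Besides the FKG inequality, the domain Markov property and finite energy, we need three known facts for $T<T_{cb}$.

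(a) Take a box whose midplane has unit normal $n$, and fix opposite boundary spins on the two sides of that plane. When the box is dilated, the excess free energy per unit area tends to $\tau(n)>0$, whatever the shape of the box. The homogeneous extension of $\tau$ is convex and has the lattice symmetries [10,11]. Thus $\sigma=\tau(0,0,1)$ and $\tau(n)\ge\sigma|n_z|$.

(b) The infinite-volume free and wired measures coincide [12]. They have a unique infinite cluster, of density $m_b$ [9]. For each $\epsilon>0$ and any boundary condition, a box with sides between $K$ and $3K$ contains a cluster of density at least $m_b-\epsilon$, except with probability $e^{-cK^2}$ for large $K$ [13,14].

(c) In a cube with plus boundary condition, the profile obeys a large deviation principle at speed $L^2$. The rate is infinite unless the profile is $u_E$ with $E$ of finite perimeter, and bounded rate implies bounded perimeter [5,6].

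Call a site of a box *large* if it is connected to distance $R$ or lies within distance $R$ of the boundary of the box. Call the box *regular* if its large sites have density at most $m_b+\epsilon$, and the other spins contribute at most $\epsilon$ in modulus to its mean spin.

For suitable $R=R(\epsilon)$, a big box of fixed shape fails to be regular with probability at most $e^{-c\,\text{volume}}$, for any boundary condition. For the first condition, dominate the edges by independent wired cubes and use Hoeffding's inequality. For the second, use the same inequality for the independent signs of the bounded clusters. A regular box containing the cluster of (b) has mean spin within $4\epsilon$ of $\pm m_b$.

Near a face, the lattice is equivalent to the half-space $z\ge x_1$ with a field on the sites $z=x_1$. Consider the box $0<x_1,x_2\le k$, $0\le z-x_1<k'$, with wall field $+H_s$. Let $Z^\pm$ be its partition function with spins $\pm$ on the other five faces, and put
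$$\Delta(H_s)=\lim_{k,k'\to\infty}k^{-2}\ln(Z^+/Z^-).\tag{8}$$
The ratio $Z^-/Z^+$ is the wired probability that the ghost is not connected to the five faces. By FKG, $\ln(Z^+/Z^-)$ is subadditive under tiling of the base and nonincreasing in $k'$. The limit therefore exists and does not depend on the shape.

As for a lattice plane [15], the derivative of $\ln(Z^+/Z^-)$ with respect to $H_s$ is the wall sum of $\langle S_i\rangle^+-\langle S_i\rangle^-$. Each term is nonnegative and at most $Ce^{-2H_s}$. It is nonincreasing in $H_s$ by Lebowitz's inequality [16]. Hence $\Delta$ is continuous, concave and nondecreasing up to $H_s=\infty$. At $H_s=\infty$ the wall spins are frozen, and Eq. (8) differs from the definition in (a) only on the lateral faces of an arbitrarily thin box. Therefore
$$\Delta(0)=0,\qquad\Delta(\infty)=\tau(1,0,1).\tag{9}$$

### B. Free energy of an arrangement of domains

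For a set $E$ of finite perimeter, let $\partial E$ be its reduced boundary inside $\Omega$ and $n$ its outward normal. Let $A(E)$ be the area of the upper wall covered by $E$ plus the area of the lower wall not covered by $E$. Define
$$\mathcal F(E)=\int_{\partial E}\tau(n)\,dS+\Delta\,A(E),\tag{10}$$
and put $\mathcal F=\infty$ for profiles not of this form.

Let $Z(U)$ be the partition function at $H=0$ restricted to a set $U$ of profiles. Let $Z^{++}$ be the partition function with field $+H_s$ on both halves. We show that $\mathcal F$ is lower semicontinuous and that
$$-\inf_{{\rm int}\,U}\mathcal F\le\liminf_{L\to\infty}\frac1{L^2}\ln\frac{Z(U)}{Z^{++}}\le\limsup_{L\to\infty}\frac1{L^2}\ln\frac{Z(U)}{Z^{++}}\le-\inf_{\overline U}\mathcal F.\tag{11}$$
The scheme of the proof is that of [5–8].

By compactness it suffices to prove matching bounds for shrinking neighborhoods of one profile. Lower semicontinuity then follows automatically. Changing the boundary terms alters weights by at most $e^{CL^2}$, so (c) disposes of the profiles with $\mathcal F=\infty$.

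For the others, split the ghost into an upper and a lower one. In the FK measure of $Z^{++}$, the ratio $Z(U)/Z^{++}$ is the probability of the following event: the two ghosts are not connected, and the profile lies in $U$ when their clusters get the signs $+$ and $-$.

*Patches.* A patch $P$ is a thin box of base side $aL$ and height $\eta aL$. It either lies in the bulk, with normal $n$, or rests on a wall. Its cost is $\kappa(P)=\tau(n)a^2$ or $\Delta a^2$, respectively. We use two events.

- $\mathrm{Sep}(P)$: the upper and lower halves of the boundary of $P$ are not connected. For a wall patch, the ghost is not connected to the five faces.
- $\mathrm{Cut}(P)$: no open path in $P$ joins the top face to the bottom face, or to the ghost for a wall patch.

By the definitions of $\tau$ and $\Delta$,
$$\phi^1_P(\mathrm{Sep}(P))=\exp[-L^2\kappa(P)+o(L^2)].\tag{12}$$
Let $P'$ be $P$ enlarged by $\eta aL$ in every available direction. We claim that, for any boundary condition on $P'$,
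$$\phi_{P'}(\mathrm{Cut}(P))\le\exp\{-L^2[\kappa(P)-C\eta a^2]+o(L^2)\}.\tag{13}$$

For the wired condition, close the edges along the lateral faces of $P$, and those across the midplane or to the ghost in $P'\setminus P$. These $O(\eta a^2L^2)$ closures turn $\mathrm{Cut}(P)$ into $\mathrm{Sep}(P')$, so Eq. (12) gives the claim. Since Cut is decreasing, it remains to compare the free and wired conditions. We use a variant of the decoupling lemma of [6].

Couple $\omega\sim\phi^0_{P'}(\,\cdot\,|\mathrm{Cut})$ and $\omega'\sim\phi^1_{P'}$ so that $\omega\le\omega'$. Let $P''$ lie halfway between $P$ and $P'$. The edges outside $P''$ induce partitions $\pi$ and $\pi'$ of its boundary, with the ghost included, and $\pi'$ is the coarser one. Let $D$ be the difference between their numbers of classes. Let $f(\pi)$ be the probability of Cut given $\pi$. Then
$$f(\pi)\le2^Df(\pi'),\qquad \mathbb E\,\frac1{f(\pi)}=\frac1{\phi^0(\mathrm{Cut})},\qquad\mathbb Ef(\pi')=\phi^1(\mathrm{Cut}).$$
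Two applications of Jensen's inequality give
$$\ln\phi^0(\mathrm{Cut})\le\mathbb E\ln f(\pi)\le\ln\phi^1(\mathrm{Cut})+(\ln2)\,\mathbb ED.\tag{14}$$

To bound $D$, consider the layer of fixed thickness $R'$ just outside $P''$. Up to $O(R'L)$ ghost edges, $D$ is at most the sum of two terms.

- The first is the number of edges in the layer with $\omega\ne\omega'$. All but $o(L^2)$ edges of the layer are centers of bulk cubes of side $\sqrt L$, in which both laws lie between the free and wired measures. By (b), this term has mean $o(L^2)$.
- The second is the number of clusters of $\omega'$, restricted to the layer, that cross it. Cover the middle surface of the layer by cubes of side $r$. By uniqueness of the infinite cluster, the probability that a cube meets two such clusters vanishes as $L\to\infty$ and then $R'\to\infty$. In these limits the mean of this term is at most $CL^2/r^2$.

Since $r$ is arbitrary, $\mathbb ED=o(L^2)$. This proves Eq. (13).

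*Upper bound.* Fix $E$, then $\eta$, then $\epsilon$. Under magnification, $E$ looks like a half-space at almost every point of $\partial E$, and it looks full or empty at almost every point of the wall [17]. By Vitali's theorem, nearly all of $\partial E$, and of the wall counted in $A(E)$, can be covered by finitely many disjoint balls in which this approximation is as good as we like.

Tiling a central disc of each ball gives patches $P_j$ with disjoint enlargements and
$$\sum_j\kappa(P_j)\ge\mathcal F(E)-C\eta,\qquad\sum_ja_j^2\le C.$$
Each half of a bulk patch, and each wall patch, is filled by one phase up to a volume fraction $\epsilon$.

Suppose that the profile is close enough to $u_E$. Except with probability $e^{-cL^3}$, all these boxes are regular. In each box the large sites then have density at most $m_b+\epsilon$, while their spins average to at least $m_b-O(\epsilon)$ in modulus. Large sites of the minority sign therefore have density $O(\epsilon)$. Some lattice layer parallel to the base contains only $O(\epsilon a_j^2L^2)$ of them.

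An open path across a bulk patch consists of large sites of one sign. This is the minority sign in one of the two halves. Likewise, a path from the ghost across a wall patch has the minority sign. Hence $\mathrm{Cut}(P_j)$ can be enforced by closing the edges at $O(\epsilon a_j^2L^2)$ sites in at most two layers.

The choice of these sites and their closure cost at most a factor $\exp[Ca_j^2L^2\epsilon\ln(1/\epsilon)+o(L^2)]$. Apply Eq. (13) to the disjoint boxes $P_j'$ in turn. Letting $\epsilon\to0$ and then $\eta\to0$ gives the upper bound.

*Lower bound.* Polyhedral sets approximate any $E$ in volume and perimeter. Both terms of Eq. (10) converge under such an approximation, by Reshetnyak's theorem and the continuity of traces [17]. We may thus assume that $E$ is polyhedral.

Cover $\partial E$, and the wall counted in $A(E)$, by disjoint thin patches, leaving out a small area. Require Sep in every patch, and close the lattice and ghost edges that cross the omitted area. By FKG and Eq. (12), this has probability at least $\exp\{-L^2[\mathcal F(E)+\epsilon]\}$. Outside the patches, $E$ and the lower ghost are then disconnected from $\Omega\setminus E$ and the upper ghost.

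Fill nearly all the remaining volume with finitely many small cubes. By (b), each contains a cluster of density at least $m_b-\epsilon$, with conditional probability tending to one. With probability bounded away from zero, all these clusters receive the sign of their side. Irregular cubes have probability $e^{-cL^3}$ and can be discarded. The profile is then close to $u_E$, which completes the proof of Eq. (11).

Equation (11) also holds when $H_s$ is replaced by a sequence converging to it, since weights change by $e^{o(L^2)}$. The same proof applies to a rectangular box with free sides and frozen spins on its top and bottom, a case treated in [7]. The frozen faces then count as walls with $\Delta=\sigma$.

### C. The cost of tilting an interface

Convexity alone would allow tilted interfaces to cost no more than horizontal ones. We need the strict inequality
$$\tau(n)>\sigma n_z\quad\text{for every unit vector }n\ne(0,0,1).\tag{15}$$
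At low temperature this follows from [18]. We know no published proof up to $T_{cb}$, so we give one based on Gaussian domination [19]. That tool was recently applied to the rigidity of interfaces in higher dimensions [20].

By convexity and symmetry it suffices to show that $\tau(p,0,1)>\sigma$ for $0<p\le1$. Consider the tube $[0,M]\times[0,1]\times[-2,2]$, dilated by $L$, with $M$ even. Its top is frozen to $+$, its bottom is frozen to $-$, and its sides are free. Let $g=+1$ above the zigzag surface $z=p\,\mathrm{dist}(x_1,2\mathbb Z)$ and $g=-1$ below it. Let $\mathcal A$ be the event that the average of $gS$ exceeds $m_b-\epsilon$.

We apply Eq. (11) and then join the two ends of the tube periodically, which changes probabilities by at most $e^{CL^2}$. The resulting measure $\mu$ satisfies
$$\mu(\mathcal A)\ge\exp\{-L^2M[\tau(p,0,1)-\sigma]-CL^2+o(L^2)\},\tag{16}$$
with $C$ independent of $M$. We will show that $\mu(\mathcal A)\le e^{-cML^2}$ for large $L$, with $c>0$ independent of $M$. Taking $M$ large then proves Eq. (15).

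Gaussian domination in the periodic direction states that, for any real numbers $v_i$,
$$\Big\langle\exp\Big[J\sum_iv_i(S_i-S_{i+e_1})\Big]\Big\rangle\le\exp\Big[\frac J2\sum_iv_i^2\Big].\tag{17}$$
The interactions within a cross section play no role here. Indeed, Fourier transformation of the kernel $e^{-J|S-S'|^2/2}$ writes the transfer matrix as $B^*B$. A shift by $v$ inserts a unitary operator between the two factors, and Hölder's inequality for traces gives Eq. (17).

*Blocks and contours.* Divide the tube into blocks of side $K$, and put $N=L/K$. Blocks are neighbors if they touch, even at a corner. We ignore the periodic identification in this definition. A block is *good* if it and all its neighbors have mean spin within $\epsilon$ of one common value $\pm m_b$. Otherwise it is *bad*. Let $\Theta$ be the sign of a good block, and $\Theta=0$ on bad blocks.

Suppose that the neighborhood of a block contains the cluster of (b) and that all its blocks are regular, both with a smaller $\epsilon$. This cluster then nearly exhausts the large sites of each of these blocks, so the central block is good. Among any $k$ blocks, at least $k/27$ have disjoint neighborhoods. For the measure $\mu^0$ with all boundaries free, we obtain
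$$\mu^0(k\text{ given blocks are bad})\le e^{-cK^2k},\qquad\mu\le e^{CML^2}\mu^0.\tag{18}$$

A *contour* $\gamma$ is a connected component of bad blocks. It is *small* if $|\gamma|\le\ln L$. Let $\Gamma$ be the union of the other contours. If $|\Gamma|=k$, it has at most $k/\ln L$ components, so there are at most $C^k$ possibilities for it. For large $K$, Eq. (18) therefore gives
$$|\Gamma|\le C_1MN^2$$
except with probability $e^{-ML^2}$. The constant $C_1$ does not depend on $K$ or $M$.

For the small contours put $\alpha=(\ln L)^{-2}$. Expanding the product over the contours present, and using Eq. (18), we find for large $K$
$$\Big\langle e^{\alpha\sum_{\rm small}|\gamma|^3}\Big\rangle_{\mu^0}\le\prod_{\gamma\ \rm small}\Big(1+\alpha|\gamma|^3e^{(1-cK^2)|\gamma|}\Big)\le e^{\alpha\epsilon MN^3/2}.\tag{19}$$
Hence $\sum_{\rm small}|\gamma|^3\le\epsilon MN^3$, except with probability $e^{-cL^3/\ln^2L}$. We now assume both bounds and the event $\mathcal A$. Then $\Theta=g$ on all but $C\epsilon MN^3$ blocks, where $C$ depends only on $m_b$.

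Keep the increments of $\Theta$ only on those bonds of the block lattice that touch a given contour $\gamma$. Their sum around every plaquette vanishes, because a plaquette meets at most one contour. They are thus the increments of a function $\Theta_\gamma$. For small $\gamma$, this function can be chosen to vanish outside the bounding box of $\gamma$. The function $\Theta-\sum_{\rm small}\Theta_\gamma$ changes only on bonds touching $\Gamma$, and it still equals $g$ on all but $C\epsilon MN^3$ blocks.

*Crossings.* A *crossing* is a maximal run of blocks of $\Gamma$ in the $x_1$ direction whose two flanking good blocks have opposite signs. Consider the row segments $j\le x_1\le j+1$, with $j$ an integer, at heights between $p/4$ and $3p/4$. There are about $pMN^2/2$ of them, and $g$ takes each sign on at least $N/5$ blocks of each.

On a segment without a crossing, $\Theta-\sum_{\rm small}\Theta_\gamma$ is constant outside $\Gamma$. At least $N/5$ of its blocks then lie in $\Gamma$ or disagree with $g$. If $\epsilon$ is a small enough multiple of $p$, there must be at least $pMN^2/4$ crossings.

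The total spins of the two blocks flanking a crossing differ by at least $m_bK^3$. This difference is a telescoping sum of the increments $S_i-S_{i+e_1}$, with weights at most $K$ supported on the run and its flanks. Divide by $K$ and sum over all crossings with the appropriate signs. Each site is used at most twice, so we obtain numbers $v_i$ with
$$\sum_iv_i(S_i-S_{i+e_1})\ge\tfrac14m_bpML^2,\qquad\sum_iv_i^2\le12K^3|\Gamma|\le12C_1KML^2.\tag{20}$$

For a given $v$, Eq. (17) and Chernoff's bound limit the probability of Eq. (20) to $e^{-c_1ML^2/K}$. The field $v$ is determined by $\Gamma$ and a choice of signed runs, so it has at most $e^{C_2ML^2/K^2}$ possible values. Neither $c_1$ nor $C_2$ depends on $K$ or $M$. Fixing $K$ large gives $\mu(\mathcal A)\le e^{-cML^2}$, and Eq. (15) follows.

## III. EXACT RESULTS

### A. Location of the transition

By Eqs. (9) and (15), the concave function $\Delta$ rises from zero to a value above $\sigma$. It therefore equals $\sigma$ at a unique field $H_{sc}$, and its one-sided derivatives there satisfy $\Delta'_-\ge\Delta'_+>0$. In the notation of [1], $\Delta=\sqrt2f_s$, so this is the filling condition proposed there.

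Gauss's theorem for the constant field $(0,0,1)$ on $E$ gives $\int_{\partial E}n_z\,dS+A(E)=4$. Hence
$$\mathcal F(E)=4\sigma+\int_{\partial E}[\tau(n)-\sigma n_z]\,dS+\sigma tA(E).\tag{21}$$
By Eq. (15), the integral is nonnegative and vanishes only if $n=(0,0,1)$ almost everywhere. The indicator of $E$ is then independent of $x$ and nonincreasing in $z$.

The minimizers of the functional $\mathcal F_0$ at $t=0$ are thus exactly the *flat* sets $\Omega\cap\{z<z_0\}$, with $|z_0|\le1$. Any set has magnetization $m=m_b(1-\frac34|E|)$. For a flat set, $\ell(m)=1-|z_0|$ and
$$A=A(m):=4[1-\ell(m)^2].$$

For $t>0$, Eq. (21) shows that the unique minimizer is the flat set with $z_0=0$, and $\min\mathcal F=4\sigma$. For $t<0$, write
$$\mathcal F=(1+t)\mathcal F_0+|t|\int_{\partial E}\tau\,dS.$$
The only minimizers are then $\emptyset$ and $\Omega$, and $\min\mathcal F=4\Delta$. They have equal weight, by reflection in the basal plane combined with spin reversal. Equation (11) now gives statement (A). Any fixed deviation of $m$ from its limiting values has probability at most $e^{-cL^2}$.

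### B. Free energy at fixed magnetization

Equation (11) and the contraction principle give the large deviation principle for $m$, with
$$I(m)=\min\{\mathcal F(E):\ m_b(1-\tfrac34|E|)=m\}-4\min(\sigma,\Delta).\tag{22}$$
Inserting the flat set shows that the main term of Eq. (4) is an upper bound for every $t$.

For the converse, take any sequence $t_k\to0$ and minimizers $E_k$ of Eq. (22) at magnetizations $m_k\to m$. Since $A\le8$, we have $\mathcal F_0(E_k)\to4\sigma$. By compactness and lower semicontinuity, $E_k$ converges to the flat set $E$ with magnetization $m$.

For small $\epsilon$, both $\mathcal F_0+\epsilon A$ and $\mathcal F_0-\epsilon A$ are lower semicontinuous, because they are the functionals (10) at neighboring surface fields. Since $\mathcal F_0(E_k)\to\mathcal F_0(E)$, this forces $A(E_k)\to A(m)$. Equation (21) then gives
$$\mathcal F(E_k)\ge4\sigma+\sigma t_kA(m)+o(t_k).$$
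This is the matching lower bound. The sequence $m_k$ was arbitrary, so the error is uniform, and statement (B) follows.

### C. Response to a bulk field

Let $H=b/L$ with $b>0$, and put $\lambda=2m_bb$. Negative fields follow by symmetry. By Eq. (11) and Varadhan's lemma, the profile concentrates on the minimizers of $\mathcal G(E)=\mathcal F(E)+\lambda|E|$. The limit of $L^{-2}\ln[Z(b)/Z(0)]$ is the convex function
$$\psi(b)=\tfrac83m_bb-\min\mathcal G+\min\mathcal F.$$
Wherever $\psi$ is differentiable, $\langle m\rangle\to\frac38\psi'(b)$. For $t<0$ the unique minimizer of $\mathcal G$ is $\emptyset$, so $m\to m_b$.

*The scaling limit.* For $t>0$, $m$ concentrates on the minimizers of $I(m)-\frac83bm$. Divide this function by $4\sigma t$ and let $t\downarrow0$ at fixed $y>0$. By Eq. (4), it converges uniformly to
$$1-\ell(m)^2-\tfrac23y\,m/m_b.$$
The limit has a unique minimum, at $m\ge0$ and $\ell=\min(1,1/y)$. This proves Eq. (5) for every limit point of $\langle m\rangle$.

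*A general bound.* To treat finite $t>0$, we use the Wulff crystal
$$W=\{\xi:\ \xi\cdot n\le\tau(n)\text{ for all }n\}.$$
Write its upper surface as $\xi_z=\zeta(q)$ with $q\in\mathbb R^2$. The function $\zeta$ is concave and has the symmetries of the square, with maximum $\zeta(0)=\sigma$.

Let $\nu$ be the outward wall normal, scaled so that $|\nu_z|=1$. For any Lipschitz vector field $\xi$ with values in $W$, Gauss's theorem gives
$$\mathcal G(E)\ge4\Delta+\int_E(\lambda+\mathrm{div}\,\xi)+\int_{\rm upper}(\Delta-\xi\cdot\nu)\,dx-\int_{\rm lower}(\Delta+\xi\cdot\nu)\,dx.\tag{23}$$
The last two integrals run over the parts of the wall covered by $E$. Equality holds if $\xi\cdot n=\tau(n)$ on $\partial E$. We will use fields of the form $\xi=(-q,\zeta(q))$ with $q=q(x)$.

*Pinning in weak fields.* Suppose that $\lambda<\sigma t=\Delta-\sigma$, and let $E$ minimize $\mathcal G$. We show that $A(E)=0$, using the standard inequality
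$$\mathcal G(E\cup E')+\mathcal G(E\cap E')\le\mathcal G(E)+\mathcal G(E').$$

First take $E'=\Omega\cap\{z<0\}$. By Eq. (21), $\mathcal G(E\cup E')-\mathcal G(E')$ is at least $\sigma t$ times the area of upper wall covered by $E$. Minimality of $E$ forces this area to vanish.

Next take
$$E'=\Omega\cap\{z<-w(x_1)\},\qquad w(x_1)=\frac{\zeta(\lambda x_1,0)-\zeta(\lambda,0)}{\lambda}.$$
The concave function $r+\zeta(r,0)$ has maximum $\tau(1,0,1)\ge\Delta$. On $[0,\lambda]$ it is at most $\lambda+\sigma<\Delta$, so it increases strictly there. Thus $0\le w(x_1)<1-|x_1|$, and $E'$ covers the two lower faces with $|x_1|>|x_2|$.

Choose $q=(\lambda x_1,0)$. Then $\mathrm{div}\,\xi=-\lambda$, and Eq. (23) is an equality for $E'$. On the lower wall, $\Delta+\xi\cdot\nu\ge\Delta-\sigma-\lambda>0$. Hence $\mathcal G(E\cap E')-\mathcal G(E')$ is at least $\Delta-\sigma-\lambda$ times the wall area covered by $E'$ but not by $E$. Minimality again forces this area to vanish. Exchanging $x_1$ and $x_2$ treats the other two faces.

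It follows that $\min\mathcal G$ equals the minimum of $\int_{\partial E}\tau\,dS+\lambda|E|$ over sets with $A(E)=0$. This problem does not involve $H_s$. Therefore $\psi(b)$ is independent of $H_s$ for $|b|<\sigma t/2m_b$, which completes statement (C).

*The equation of state at finite $t$.* Suppose that $\sigma<\Delta<\tau(\frac12,\frac12,1)$. This range is nonempty by Eq. (15). Along each ray from the origin, $|q|+\zeta(q)$ is concave. It starts at $\sigma$ and, by symmetry and convexity of $W$, reaches at least $\tau(\frac12,\frac12,1)$. It therefore crosses the value $\Delta$ transversally.

The first crossings bound a star-shaped Lipschitz domain $Q$. Put
$$q_0=\sup_Q|q|,\qquad V=\int_Q[\Delta-|q|-\zeta(q)]\,dq.$$
Geometrically, $V$ is the volume between the Wulff crystal and the tip of a pyramid placed over it at height $\Delta$. This is the Summertop construction of Zia, Avron and Taylor [21].

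Let $m_bb>q_0$. Choose $q=\lambda x/2$ when this point lies in $Q$, and its radial projection onto $\partial Q$ otherwise. Then $\mathrm{div}\,\xi=-\lambda$ in the first region and $\mathrm{div}\,\xi\ge-\lambda/2$ in the second. The integrand on the upper wall in Eq. (23) is positive. The integrand on the lower wall is $\Delta-|q|-\zeta(q)$, which vanishes in the second region. Hence $\mathcal G\ge4\Delta-4V/\lambda^2$.

Equality holds for the part of $\Omega$ with $\lambda x/2\in Q$ and
$$z<-1+\frac2\lambda\left[\Delta-\zeta(\lambda x/2)\right].$$
This meniscus stays below the basal plane because $m_bb>q_0$. Differentiating $\psi$ yields
$$\lim_{L\to\infty}\langle m\rangle=m_b\left[1-\frac{3V}{4(m_bHL)^3}\right],\qquad m_bHL>q_0.\tag{24}$$
The underlying growth of the meniscus as $1/H$ is the one expected from the phenomenology of complete cone filling [22].

### D. Finite-size scaling

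Let $H_L\to H_{sc}$ and $H=0$. By Eq. (11) and Sec. III A, the profile concentrates on the flat sets. The variable conjugate to the surface field is
$$X=L^{-2}\Big(\sum_{\rm upper}S_i-\sum_{\rm lower}S_i\Big).$$
Put $c_L=L^{-2}\,\partial\ln Z^{++}/\partial H_s$, evaluated at $H_L$. We claim that for every $\epsilon>0$, with probability tending to one,
$$\Delta'_+A(m)-\epsilon\le c_L-X\le\Delta'_-A(m)+\epsilon.\tag{25}$$
Here $A(m)$ is extended by the value 4 for $|m|>m_b$.

By the GHS inequality [23], $\partial\ln Z^{++}/\partial H_s$ is concave for $H_s\ge0$. It is also nonnegative and $O(L^2)$, so its derivative near $H_{sc}>0$ is at most $CL^2$. For small $\theta$ of either sign, this gives
$$\ln Z^{++}(H_L+\theta)-\ln Z^{++}(H_L)\le L^2(\theta c_L+C\theta^2).$$

Multiplying the Gibbs weight by $e^{\theta L^2X}$ changes $H_L$ to $H_L+\theta$. Let $U$ be a small closed neighborhood of a flat set $E$, and apply Eq. (11) at both fields. By lower semicontinuity and Eq. (21),
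$$\limsup_{L\to\infty}\frac1{L^2}\ln\Big\langle e^{\theta L^2(X-c_L)}\mathbf 1_U\Big\rangle\le C\theta^2-[\Delta(H_{sc}+\theta)-\sigma]A(E)+\delta_U,\tag{26}$$
where $\delta_U\to0$ as $U$ shrinks.

Choose first $|\theta|$ and then $U$ small. Chernoff's bound with $\theta>0$ shows that the first inequality in Eq. (25) fails on $U$ with probability at most $e^{-cL^2}$. Taking $\theta<0$ treats the second inequality. Finitely many such neighborhoods cover the compact family of flat sets, which proves Eq. (25).

Passing to $H_s=H_L+s/L^2$ and $H=h/L^3$ reweights the measure by
$$\exp\left[s(X-c_L)+\tfrac83hm+o(1)\right],$$
which is bounded above and away from zero. If $\Delta'_+=\Delta'_-$, Eq. (25) allows us to replace $X-c_L$ by $-4\Delta'[1-\ell(m)^2]$. This proves Eq. (6).

In general, let $\rho_s$ be a subsequential limit law at $s>0$ and $h=0$. Equation (25) gives, with a normalizing constant $C_s$,
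$$C_se^{-s\Delta'_-A(m)}\le\frac{d\rho_s}{d\rho}(m)\le C_se^{-s\Delta'_+A(m)}.\tag{27}$$
For small $m$, $A(m)\simeq8|m|/3m_b$, and we know that $\Delta'_+>0$. If $\rho$ has a positive density near zero, the logarithm of this ratio therefore has a cusp at $m=0$.

Equation (1) predicts a positive density and a logarithmic ratio that is quadratic in $m$. It is thus false in the scaling window, for any choice of its constants and any shift $H_L-H_{sc}\to0$. This completes statement (D).

## IV. DISCUSSION

Our findings can be summarized as follows.

i. The jump of the magnetization found by MMB occurs at every $T<T_{cb}$, exactly at the filling condition. No assumption about the roughness or isotropy of the interface is needed. At the transition, the only macroscopic fluctuation is a rigid vertical shift of a flat interface. This justifies, on the macroscopic scale, the "breather mode" picture of [1,4].

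ii. The Landau polynomial is replaced by Eq. (4), which has no adjustable coefficient. For $t<0$, the barrier between the two magnetized states is $4\sigma|t|L^2$ to leading order.

iii. For $t>0$, the interface is pinned to the basal edges in weak fields. The slope at the origin of the limiting curve of $\langle m\rangle$ against $HL$ is the same for all $H_s>H_{sc}$, so it cannot grow like $1/t$. The Curie-Weiss amplitude belongs to finite fields. Equation (5) has slope
$$\frac{\partial m}{\partial H}=\frac{3m_b^2L}{\sigma t}\,y^{-4}$$
for $|y|>1$, with a maximum at the depinning field $|H|=\sigma t/m_bL$.

iv. Equation (6) can be tested directly. The logarithm of the ratio of two histograms at neighboring surface fields should be linear in $(1-|m|/m_b)^{2/3}$. Its slope is fixed by $\Delta'$, the difference between the surface magnetizations of the two phases at a planar wall.

v. We have not determined the law $\rho$, nor the zero-field variance of $m$ on scales finer than the macroscopic one. In particular, we do not decide whether $\rho$ is broad or concentrated on a few points. We expect this to depend on free energies of order $L$, from the contact line and the edges of the pyramids.

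A heuristic estimate suggests why the simulations could be fitted by Eq. (1). With the values $\sigma/J=0.3924$ and $8\sigma'_{\rm line}/J=-4.18$ reported in [1], the term $4\sigma|t|L^2$ exceeds the line term only for $L|t|\gtrsim2.7$. The barrier histograms there have $L\le40$ and $|t|\approx0.04$. The width of the interface should also round the cusp at these sizes.

vi. The minimization problems of Sec. III use only the functional (10), the symmetries of $\tau$ and the inequality (15). For a fluid or a binary mixture in a bi-pyramidal cavity, Eqs. (4), (5) and (24) should therefore carry over whenever the walls are antisymmetric and the cavity is open to a reservoir. The microscopic derivation given here is specific to the Ising model.
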